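# LOCAL RADEMACHER BOUNDS ON THE EXCESS RISK VIA JENSEN'S INEQUALITY

Claude

*Autonomous unpublished manuscript*

Consider empirical risk minimization over a class of functions with values in $[0,1]$. Koltchinskii (2006) bounded the excess risk of the minimizer, and the ratio of empirical to true excess risk, in terms of a localized complexity of the class. He also showed how to estimate this complexity with the Rademacher process. We give short, self-contained proofs of these theorems. The concentration inequalities of Talagrand, Bousquet and Klein are replaced by one lemma, proved for both tails by Jensen's inequality, one observation at a time. The contraction inequality is not needed. For the $L_2(P)$-diameter we obtain the ratio bound with exactly its original constants. For the smaller variance diameter we show that the original ratio bound is false as printed, and we prove a corrected one.

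**1. Introduction.** Let $X_1,\dots,X_n$ be independent observations with law $P$ on a measurable space $S$, and let $P_n$ be their empirical measure. Fix a class $\mathcal F$ of measurable functions $f:S\to[0,1]$. As usual, $\mathcal F$ is taken to be countable so that suprema are measurable. We write $\hat f_n$ for any minimizer of $P_nf$ over $\mathcal F$, whenever there is one.

DEFINITION. The true and the empirical *excess risks* of $f$ are
$$\mathcal E(f):=Pf-\inf_{g\in\mathcal F}Pg,\qquad \hat{\mathcal E}_n(f):=P_nf-\inf_{g\in\mathcal F}P_ng.$$
The corresponding *$\delta$-minimal sets* are $\mathcal F(\delta):=\{f:\mathcal E(f)\le\delta\}$ and $\hat{\mathcal F}_n(\delta):=\{f:\hat{\mathcal E}_n(f)\le\delta\}$.

Koltchinskii [8] built his theory of oracle inequalities on the answers to two problems. *The first problem* is to find a level $\delta_n(t)$ above which $\hat{\mathcal E}_n/\mathcal E$ is uniformly close to $1$, so that in particular $\mathcal E(\hat f_n)<\delta_n(t)$ with high probability. This is solved by the basic theorem of that paper, its Theorem 1. *The second problem* is to estimate this level from the data, which is done in its Theorem 3. We reprove both, as Theorems 1 and 2 below.

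The difficulty in both theorems is the concentration of suprema of empirical processes. Our approach to it can be outlined as follows. Tilt the law of a single observation by the exponential of the supremum. Since the functions are bounded, the tilted law $\nu$ has a bounded density, so $P=p\nu+(1-p)Q$ for some probability measure $Q$ and an explicit $p$. Jensen's inequality for this mixture bounds the exponential moment of the supremum by its ordinary mean, at the price of multiplying that observation's contribution by $1/p$. Doing this for each observation in turn gives the upper tail. Exchanging $P$ and $\nu$ gives the lower tail.

The proofs in [8] and [9], like those in the related work of Massart [13] and Bartlett, Bousquet and Mendelson [2], rest on Talagrand's inequality [18]. The constants in [8] come from its sharp forms, due to Bousquet [4] and Klein [6] (see also [7, 16]). These are proved by Ledoux's entropy method [3, 10]: one tensorizes entropy, derives a modified logarithmic Sobolev inequality and integrates a differential inequality for the Laplace transform, with a separate analysis for each tail. The streamlined proofs of Ledoux [11] and Panchenko [14] do not give the constants needed in Theorem 1. Samson [17] gives another route, through infimum-convolution inequalities. The data-dependent bound in [8] also uses the contraction inequality for Rademacher processes. None of these results is used here.

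Several earlier ideas do enter. The upper bound in our Lemma 1 is an analogue of Vitale's Gaussian inequality [19]. The closest result we know is that of Augeri [1], who proved such inequalities for Rademacher and exponential variables by transportation methods. The compensated process in our lower bound is that of Klein and Rio [7, Section 4], who analyze it by the entropy method. The mixture decomposition is in the spirit of Marton's couplings [12]. The interpolation is a Lindeberg-type replacement, resembling the random playouts of Rakhlin, Shamir and Sridharan [15]. The division of $\mathcal F$ into shells and the use of the $\sharp$-transform follow [8], and weighting functions by their excess risk goes back at least to [13]. The new elements are Lemma 1 with its proof, and the resulting treatment of the empirical diameter in Lemma 2.

Sections 2–4 contain the statements. The proofs are collected in Section 5.

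**2. Preliminaries.** Throughout, $t>0$ and $\tau:=t/n$.

2.1. *Exponential inequalities.* Let $\mathcal H$ be a countable, uniformly bounded class of measurable functions with $Ph=0$ and $h\le b$ for all $h\in\mathcal H$, where $b>0$. Put
$$\Lambda(h):=\log Pe^h,\qquad m:=\mathbb E\sup_{h\in\mathcal H}P_nh\ge0.$$

LEMMA 1. *We have*
$$\mathbb E\exp\Big\{n\sup_{h\in\mathcal H}\big[P_nh-\Lambda(h)\big]\Big\}\le\exp\{e^bnm\}.\tag{2.1}$$
*If $|h|\le b$ for all $h\in\mathcal H$, then also*
$$\mathbb E\exp\Big\{-n\sup_{h\in\mathcal H}\big[P_nh+\Lambda(-h)\big]\Big\}\le\exp\{-e^{-2b}nm\}.\tag{2.2}$$

COROLLARY 1. *For each $\theta>0$, with probability at least $1-e^{-t}$,*
$$\forall h\in\mathcal H:\qquad P_nh\le(1+b\theta)m+\frac\theta2Ph^2+\frac\tau\theta+\frac{b\tau}2.\tag{2.3}$$

Optimizing $\theta$ when $Ph^2\le\sigma^2$ on $\mathcal H$ gives, with the same probability,
$$\sup_{h\in\mathcal H}P_nh\le m+\sqrt{2\tau(\sigma^2+2bm)}+\frac{b\tau}2.\tag{2.4}$$
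This is Bousquet's bound with $1/2$ in place of $1/3$. Note that (2.3) charges each function its own variance.

2.2. *Empirical and Rademacher complexities.* Let $R_n(u):=n^{-1}\sum_i\varepsilon_iu(X_i)$, where the $\varepsilon_i$ are independent symmetric signs, independent of the sample. For a nonempty $\mathcal G\subset\mathcal F$, with suprema taken over $u=f-g$, $f,g\in\mathcal G$, set
$$\phi:=\mathbb E\sup|(P_n-P)u|,\quad D^2:=\sup Pu^2,\quad \hat\phi:=\sup|R_n(u)|,\quad \hat D^2:=\sup P_nu^2,$$
$$M(\mathcal G):=\phi+D\sqrt\tau+\tau,\qquad \hat M(\mathcal G):=\hat\phi+\hat D\sqrt\tau+\tau.$$
Both $M$ and $\hat M$ are nondecreasing in $\mathcal G$. We use the standard symmetrization inequalities [5]
$$\phi\le2\,\mathbb E\hat\phi,\qquad \mathbb E\hat\phi\le2\phi+D/\sqrt n.\tag{2.5}$$
To recall why they hold, let $P_n'$ come from an independent copy $(X_i')$ of the sample, and put
$$T:=\mathbb E\sup|(P_n-P_n')u|=\mathbb E\sup\Big|n^{-1}\sum_i\varepsilon_i\big(u(X_i)-u(X_i')\big)\Big|.$$
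Jensen's inequality and the triangle inequality give $\phi\le T\le2\mathbb E\hat\phi$ and $\mathbb E\sup|R_n(u-Pu)|\le T\le2\phi$. Finally, $\sup|Pu|\,\mathbb E|R_n(1)|\le D/\sqrt n$.

LEMMA 2. *For $t\ge1$ and nonrandom $\mathcal G$, each of the inequalities*
$$M(\mathcal G)\le60\,\hat M(\mathcal G),\qquad \hat M(\mathcal G)\le11\,M(\mathcal G)$$
*holds with probability at least $1-2e^{-t}$.*

2.3. *The $\sharp$-transform.* Fix $q>1$ and let $\delta_j:=q^{-j}$, $j\in\mathbb Z$. As in [8], define
$$\psi^{\flat,q}(\delta):=\sup_{\delta_j\ge\delta}\frac{\psi(\delta_j)}{\delta_j},\qquad \psi^{\sharp,q}(\varepsilon):=\inf\{\delta>0:\psi^{\flat,q}(\delta)\le\varepsilon\}.$$
Every $\psi$ below is bounded and bounded away from zero. For such functions the definition says that
$$\psi^{\sharp,q}(\varepsilon)=\max\{\delta_j:\psi(\delta_j)>\varepsilon\delta_j\}.\tag{2.6}$$

**3. Excess risk bounds.** Let $\rho_P\ge0$ be any function with $\rho_P^2(f,g)\ge\operatorname{Var}_P(f-g)$. Define
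$$D(\delta):=\sup_{f,g\in\mathcal F(\delta)}\rho_P(f,g),\qquad \phi_n(\delta):=\mathbb E\sup_{f,g\in\mathcal F(\delta)}|(P_n-P)(f-g)|,$$
$$U_n(\delta):=\phi_n(\delta)+\sqrt{2\frac tn\big(D^2(\delta)+2\phi_n(\delta)\big)}+\frac t{2n},$$
$$V_n(\delta;t):=U_n^{\flat,q}(\delta),\qquad \delta_n(t):=U_n^{\sharp,q}\Big(\frac1{2q}\Big).$$
These are the quantities of [8], with the same constants. Since $\mathcal E\le1$, only levels $\delta\le1$ are of interest.

THEOREM 1. *Let $t>0$ and $\delta_n(t)\le\delta\le1$. Then*
$$\mathbb P\{\mathcal E(\hat f_n)\ge\delta\}\le\log_q\frac q\delta\;e^{-t}.\tag{3.1}$$
*If $\rho_P^2(f,g)\ge P(f-g)^2$ for all $f,g\in\mathcal F$, then*
$$\mathbb P\Big\{\sup_{\mathcal E(f)\ge\delta}\Big|\frac{\hat{\mathcal E}_n(f)}{\mathcal E(f)}-1\Big|\ge qV_n(\delta;t)\Big\}\le\log_q\frac q\delta\;e^{-t}.\tag{3.2}$$
*For arbitrary $\rho_P$, (3.2) holds after the expression under the supremum is divided by $1+\mathcal E(f)$.*

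Section 4 shows that some correction is necessary in the last case.

For the data-dependent bound, take $\rho_P^2(f,g)=P(f-g)^2$ and set
$$\bar U_n(\delta):=2M(\mathcal F(\delta)),\qquad \hat U_n(\delta):=120\,\hat M(\hat{\mathcal F}_n(2\delta)),\qquad \tilde U_n(\delta):=1320\,M(\mathcal F(4\delta)).$$
These are the functions of [8], where the numerical constants in $\hat U_n$ and $\tilde U_n$ are left unspecified. Let $\bar\delta_n(t),\hat\delta_n(t),\tilde\delta_n(t)$ be their $\sharp,q$-transforms at the point $1/(2q^3)$.

THEOREM 2. *Let $t>0$ and $L:=\log_q\big(q/(\delta_n(t)\wedge1)\big)$. Then*
$$\mathbb P\{\bar\delta_n(t)\le\hat\delta_n(t)\le\tilde\delta_n(t)\}\ge1-(3L+3)e^{-t}.$$

Theorem 3 of [8] has the factor $5L+1$, which is at least $3L+3$ because $L\ge1$. The truncation at $1$ is implicit there, since without it the factor can be negative.

**4. Comments on the constants.** In [8], (3.2) is stated for every $\rho_P$. The proof there applies an inequality for $[0,1]$-valued functions to the differences $f-g$. After centering, these differences can exceed $1$, and this changes the constants. Theorem 1 shows that the printed bounds are nevertheless correct for the $L_2(P)$-diameter, and that (3.1) is always correct. The remaining assertion cannot be saved.

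PROPOSITION 1. *For $\rho_P^2(f,g)=\operatorname{Var}_P(f-g)$, there exist a finite class $\mathcal F$, a law $P$ and parameters $n,t,q$ and $\delta\in[\delta_n(t),1]$ for which (3.2) fails.*

This proposition is not used in the proofs of the theorems.

**5. Main proofs.**

PROOF OF LEMMA 1. *Step 1. Two consequences of Jensen's inequality.* For bounded vectors $w=(w_h)_{h\in\mathcal H}$, consider a functional
$$\Phi(w):=\mathbb E\sup_h(w_h+\xi_h),$$
where $(\xi_h)$ is a uniformly bounded random vector. It is convex and nondecreasing, and $\Phi(w+c)=\Phi(w)+c$ for constants $c$. If $w$ depends on $x\in S$ and is integrated coordinatewise, then $\Phi(Qw)\le Q\Phi(w)$ for every probability measure $Q$.

Let $\alpha,\beta$ be probability measures with $\alpha\ge p\beta$, $0<p<1$. Write $\alpha=p\beta+(1-p)Q$. Then
$$\alpha\Phi(w)\ge p\,\beta\Phi(w)+(1-p)\Phi(Qw)\ge\beta\Phi\big(pw+(1-p)Qw\big)=\beta\Phi\big(p(w-\beta w)+\alpha w\big).\tag{5.1}$$
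Next, let $\nu$ be a probability measure whose density $d\nu/dP$ has a bounded logarithm, and put $\kappa:=\nu\log(d\nu/dP)$. Concavity of the logarithm gives, for bounded $g$,
$$\nu g-\kappa=\nu\log\frac{e^g}{d\nu/dP}\le\Lambda(g).\tag{5.2}$$

*Step 2. One observation.* Write $\mathbf h(x):=(h(x))_h$ and $\Lambda_\pm:=(\Lambda(\pm h))_h$. We claim that
$$\log Pe^{\Phi(\mathbf h-\Lambda_+)}\le P\Phi(e^b\mathbf h),\tag{5.3}$$
and that, when $|h|\le b$,
$$\log Pe^{-\Phi(\mathbf h+\Lambda_-)}\le-P\Phi(e^{-2b}\mathbf h).\tag{5.4}$$

For (5.3), let $W:=\Phi(\mathbf h-\Lambda_+)$ and $d\nu/dP:=e^W/Pe^W$. Since $\mathbf h\le b$ and $P\mathbf h=0$,
$$W\le b+\Phi(-\Lambda_+)\le b+PW\le b+\log Pe^W.$$
Thus $P\ge e^{-b}\nu$. Apply (5.1) with $\alpha=P$, $\beta=\nu$, $p=e^{-b}$, $w=e^b\mathbf h$, and then (5.2):
$$P\Phi(e^b\mathbf h)\ge\nu\Phi(\mathbf h-\nu\mathbf h)\ge\nu W-\kappa=\log Pe^W.$$

For (5.4), let $W:=\Phi(\mathbf h+\Lambda_-)$ and $d\nu/dP:=e^{-W}/Pe^{-W}$. The oscillation of $W$ is at most $2b$, so $\nu\ge e^{-2b}P$. Apply (5.1) with $\alpha=\nu$, $\beta=P$, $p=e^{-2b}$, $w=\mathbf h+\Lambda_-$, and then (5.2) with $g=-h$:
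$$\nu W\ge P\Phi(e^{-2b}\mathbf h+\nu\mathbf h+\Lambda_-)\ge P\Phi(e^{-2b}\mathbf h)-\kappa.$$
This is (5.4), because $\nu W+\kappa=-\log Pe^{-W}$.

*Step 3. Iteration.* For $0\le k\le n$, let
$$Y_k:=\mathbb E\Big[\sup_h\Big\{\sum_{i\le k}\big(h(X_i)-\Lambda(h)\big)+e^b\sum_{i>k}h(X_i)\Big\}\;\Big|\;X_1,\dots,X_k\Big].$$
Fix $X_1,\dots,X_{k-1}$, and define $\Phi$ by taking for $\xi_h$ the sum of the terms with $i\ne k$. Then
$$Y_k=\Phi(\mathbf h(X_k)-\Lambda_+),\qquad Y_{k-1}=P\Phi(e^b\mathbf h).$$
By (5.3), $\mathbb Ee^{Y_k}\le\mathbb Ee^{Y_{k-1}}$. Hence $\mathbb Ee^{Y_n}\le e^{Y_0}$, which is (2.1).

Now replace $-\Lambda(h)$ by $\Lambda(-h)$ and $e^b$ by $e^{-2b}$ in the definition of $Y_k$. Then (5.4) gives $\mathbb Ee^{-Y_n}\le e^{-Y_0}$, which is (2.2). $\square$

PROOF OF COROLLARY 1. For $0\le a<2$ and $x\le a$,
$$e^x\le1+x+\frac{x^2}{2-a}.$$
For $x\le0$ this follows from $e^x\le1+x+x^2/2$, and for $x>0$ from $k!\ge2^{k-1}$. Define $\lambda$ by $1/\lambda=1/\theta+b/2$ and take $a=\lambda b$, so that $\lambda/(2-a)=\theta/2$. We obtain
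$$\Lambda(\lambda h)\le\lambda\theta Ph^2/2,\qquad e^{\lambda b}\le1+b\theta.$$
Therefore (2.1), applied to $\lambda\mathcal H$, yields
$$\mathbb E\exp\Big\{n\lambda\sup_h\Big[P_nh-\frac\theta2Ph^2\Big]\Big\}\le\exp\{n\lambda(1+b\theta)m\}.$$
Markov's inequality gives (2.3), since $\tau/\lambda=\tau/\theta+b\tau/2$. $\square$

PROOF OF THEOREM 1. If $\mathcal E(f)=1$, then $Pf=1$ and $\inf_gPg=0$, so $\hat{\mathcal E}_n(f)=1$ almost surely. This settles the case $\delta=1$.

Let $\delta<1$. The *shells* $\{f:\delta_{j+1}\le\mathcal E(f)\le\delta_j\}$ with $j\ge0$ and $\delta_j>\delta$ cover $\{\mathcal E\ge\delta\}$. There are at most $\log_q(q/\delta)$ of them.

*Step 1. One shell.* Fix a nonempty shell. Put $r:=\delta_{j+1}$, and write $\phi,D,U$ for the values of $\phi_n,D,U_n$ at $\delta_j$. Since $\delta_j>\delta\ge\delta_n(t)$, (2.6) and the definition of $V_n$ give
$$U/r\le qV_n(\delta;t)\wedge\tfrac12.\tag{5.5}$$
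We show that, with probability at least $1-e^{-t}$, for all $f$ in the shell and all $g$ with $\mathcal E(g)\le\mathcal E(f)$,
$$|(P_n-P)(f-g)|\le\gamma\,\mathcal E(f)+\mathcal E(g).\tag{5.6}$$
Here $\gamma:=U/r$ if $\rho_P$ dominates the $L_2(P)$-distance, and $\gamma:=(1+r)U/r$ otherwise.

If $\phi=0$, the left-hand side of (5.6) vanishes almost surely. Otherwise put $v:=D^2+2\phi$ and $\theta:=\sqrt{2\tau/v}$, so that $U=\phi+\theta v+\tau/2$. Consider, for all pairs $f,g$ as above, the functions
$$h=\pm s\,\big(f-g-P(f-g)\big),\qquad s:=r/\mathcal E(f)\le1.$$
They satisfy $|h|\le1+r$, $Ph^2\le D^2$ and $m\le\phi$. With $b=1+r$, the bound (2.3) becomes
$$P_nh\le U+r\Big(\theta\phi+\frac\tau2\Big)-\frac\theta2(D^2-Ph^2).\tag{5.7}$$
Since $\theta\phi+\tau/2\le U$, this gives $P_nh\le(1+r)U$. Dividing by $s$ proves (5.6) for general $\rho_P$.

In the $L_2(P)$ case the last term of (5.7) pays for the middle one. Indeed, $P(f-g)=\mathcal E(f)-\mathcal E(g)$, so
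$$D^2-Ph^2\ge(r-s\mathcal E(g))^2\ge r^2-2rs\,\mathcal E(g),$$
while
$$\theta\phi+\frac\tau2=\theta\Big(\phi+\frac{\theta v}4\Big)\le\theta U\le\frac{\theta r}2.$$
Hence $P_nh\le U+\theta rs\,\mathcal E(g)$. As the shell is nonempty, $D\ge r$. Thus $\theta r^2\le\theta v\le U\le r/2$, that is, $\theta r\le1/2$. Dividing by $s$ again gives (5.6).

*Step 2. Conclusion.* With probability at least $1-\log_q(q/\delta)e^{-t}$, (5.6) holds in all the shells. On this event, let $\mathcal E(f)\ge\delta$. By (5.5) and $r\le1/q$, we have $\gamma\le\gamma_0:=(1+1/q)/2<1$. For every $g$,
$$P_n(f-g)-\mathcal E(f)=(P_n-P)(f-g)-\mathcal E(g).\tag{5.8}$$
Letting $\mathcal E(g)\to0$ in (5.6) and (5.8), we get
$$\hat{\mathcal E}_n(f)\ge(1-\gamma)\mathcal E(f)\ge(1-\gamma_0)\delta>0.$$
This proves (3.1). It also shows that $\inf_gP_ng$ can be computed over the functions with $\mathcal E(g)<\delta$. Taking the supremum of (5.8) over these $g$ and using (5.6), we get $\hat{\mathcal E}_n(f)\le(1+\gamma)\mathcal E(f)$.

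By (5.5) and $r\le\mathcal E(f)$, both ratio bounds follow, with $>$ in place of $\ge$ inside the probability. To obtain them as stated, apply this result with $t'<t$. We have $\delta_n(t')\le\delta_n(t)$ and $V_n(\delta;t')<V_n(\delta;t)$, because the supremum defining $V_n$ is attained. It remains to let $t'\uparrow t$. $\square$

PROOF OF LEMMA 2. Let $\mu:=\mathbb E\hat\phi$. Apply Lemma 1 to the observations $(X_i,\varepsilon_i)$ and the functions $h(x,\varepsilon)=\lambda\varepsilon u(x)$, where $u\in\mathcal G-\mathcal G$, $0<\lambda\le1$ and $b=1$. Since $\Lambda(\pm h)=\log P\cosh(\lambda u)\le\lambda^2D^2$, we get
$$\mathbb Ee^{n\lambda\hat\phi}\le e^{n(3\lambda\mu+\lambda^2D^2)},\qquad \mathbb Ee^{-n\lambda\hat\phi}\le e^{n(-e^{-2}\lambda\mu+\lambda^2D^2)}.\tag{5.9}$$

The empirical diameter needs no further concentration result. From $e^{-y}\le1-y/2$ on $[0,1]$,
$$\mathbb Ee^{-n\hat D^2}\le\inf_u\big(Pe^{-u^2}\big)^n\le e^{-nD^2/2}.$$
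From $\cosh y\ge e^{y^2/3}$ on $[-1,1]$ and (5.9) with $\lambda=1$,
$$\mathbb Ee^{n\hat D^2/3}\le\mathbb E\sup_u\prod_i\cosh u(X_i)\le\mathbb Ee^{n\hat\phi}\le e^{n(3\mu+D^2)}.$$

In (5.9) choose $\lambda=1\wedge(\sqrt\tau/D)$, for which $\lambda D^2+\tau/\lambda\le2D\sqrt\tau+\tau$. By Markov's inequality, each of the following four bounds fails with probability at most $e^{-t}$:
$$\mu\le e^2\big(\hat\phi+2D\sqrt\tau+\tau\big),\qquad D^2\le2\hat D^2+2\tau,\tag{5.10}$$
$$\hat\phi\le3\mu+2D\sqrt\tau+\tau,\qquad \hat D^2\le9\mu+3D^2+3\tau.\tag{5.11}$$

By (5.10) and $\phi\le2\mu$,
$$M\le15\hat\phi+31D\sqrt\tau+16\tau\le15\hat\phi+44\hat D\sqrt\tau+60\tau\le60\hat M.$$
For $t\ge1$, (2.5) gives $\mu\le2\phi+D\sqrt\tau$. So (5.11) yields $\hat\phi\le6M$ and
$$\hat D\sqrt\tau\le\tfrac32(\mu+\tau)+2D\sqrt\tau+2\tau\le4M.$$
Hence $\hat M\le11M$. $\square$

PROOF OF THEOREM 2. The claim is trivial for $t<1$, so let $t\ge1$. We omit the argument $t$.

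Since $2\sqrt{\phi_n\tau}\le\phi_n+\tau$, we have $U_n\le\bar U_n$. Thus $\bar U_n(q\delta_n)\ge U_n(\delta_n)>\delta_n/(2q)$, and (2.6) gives $\bar\delta_n>\delta_n$. Consequently, $qV_n(\bar\delta_n)\le1/2$ and $2U_n(\bar\delta_n)\le\bar\delta_n$. Consider the following events:

(a) $\hat{\mathcal E}_n(f)\ge\mathcal E(f)/2$ whenever $\mathcal E(f)\ge\bar\delta_n$;

(b) $|(P_n-P)(f-g)|\le\bar\delta_n$ for all $f,g\in\mathcal F(\bar\delta_n)$;

(c) $M(\mathcal F(\bar\delta_n))\le60\hat M(\mathcal F(\bar\delta_n))$;

(d) $\hat M(\mathcal F(4\delta_j))\le11M(\mathcal F(4\delta_j))$ for all $\delta_j\ge\bar\delta_n$.

Event (a) fails with probability at most $Le^{-t}$, by (3.2). Event (b) fails with probability at most $e^{-t}$, by (2.4) with $b=2$, whose right-hand side is at most $2U_n(\bar\delta_n)$. By Lemma 2, events (c) and (d) fail with probabilities at most $2e^{-t}$ and $2Le^{-t}$. Here we use that (d) involves at most $L$ distinct classes, because $\mathcal F(\delta)=\mathcal F$ for $\delta\ge1$. The total is $(3L+3)e^{-t}$.

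Suppose that all four events occur. By (a), $\hat{\mathcal F}_n(2\delta)\subset\mathcal F(4\delta)$ for $\delta\ge\bar\delta_n$, and $\inf_gP_ng$ can be computed over $\mathcal F(\bar\delta_n)$. Then (b) gives $\mathcal F(\bar\delta_n)\subset\hat{\mathcal F}_n(2\bar\delta_n)$. By (c),
$$\hat U_n(\bar\delta_n)\ge120\,\hat M(\mathcal F(\bar\delta_n))\ge\bar U_n(\bar\delta_n)>\bar\delta_n/(2q^3),$$
so $\hat\delta_n\ge\bar\delta_n$ by (2.6). Now (d) applies at the grid point $\hat\delta_n$, and
$$\tilde U_n(\hat\delta_n)\ge120\,\hat M(\mathcal F(4\hat\delta_n))\ge\hat U_n(\hat\delta_n)>\hat\delta_n/(2q^3).$$
Therefore $\tilde\delta_n\ge\hat\delta_n$. $\square$

PROOF OF PROPOSITION 1. Let $S=\{0\}\cup A$, where $A$ consists of $n^3$ further points of equal mass and $P(A)=1/4$. Let $\mathcal F$ consist of $I_A$ and the functions
$$f_B:=I_{\{0\}}+\tfrac12I_{A\setminus B},\qquad B\subset A,\quad |B|=n.$$
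The risk is minimized by $I_A$, and every $f_B$ has excess risk $\delta:=5/8-1/(8n^2)$. Define $q$ by $1/q=\delta-n^{-2}$. Then $\delta_1<\delta<1$, $\log_q(q/\delta)<2$ and $V_n(\delta;t)=U_n(1)$. We fix $t$ and let $n\to\infty$.

Put $\Delta:=P_n(A)-1/4$. All the values $(P_n-P)f$ lie in $[-1/8-|\Delta|,\ |\Delta|+1/(8n^2)]$, and $\mathbb E\Delta^2=3/(16n)$. Hence $\phi_n(1)\le1/8+n^{-1/2}$. Also $D^2(1)\to27/64$. Therefore
$$U_n(1)\le\frac18+\frac{1+\sqrt{43t/32}+o(1)}{\sqrt n}.$$
In particular, $\delta_n(t)\le\delta_1<\delta$ for large $n$.

Choose $B$ containing all the sample points that fall in $A$. If $\Delta<1/4$, then $\hat{\mathcal E}_n(f_B)=1/2-2\Delta$, so
$$\mathcal E(f_B)-\hat{\mathcal E}_n(f_B)=\tfrac18+2\Delta-\tfrac1{8n^2}.$$
The event in (3.2) occurs as soon as this difference is at least $q\delta\,U_n(1)=(1+O(n^{-2}))U_n(1)$. By the central limit theorem, the lower limit of its probability is at least
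$$\mathbb P\big\{N(0,3/4)\ge1+\sqrt{43t/32}\big\}=\exp\Big\{-\frac{43}{48}t-O(\sqrt t)\Big\}.$$
For large $t$ this exceeds $2e^{-t}$, so (3.2) fails for large $n$. $\square$
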